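\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newtheorem*{theorem*}{Theorem}
\newcommand{\lb}{\underline{b}}
\newcommand{\ub}{\overline{b}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\title{Gradient Dynamics in the Kelly Mechanism:\\ Global Convergence via Square-Root Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that if the bidders in the Kelly (proportional allocation) mechanism adjust their bids by online gradient ascent with small step sizes, then the bids converge to the unique Nash equilibrium. This holds in the last iterate, for any number of bidders with smooth, increasing and concave valuations. The rate is linear for constant step sizes, which need not be equal. Earlier global results required linear valuations or a monotonicity condition which can fail even for two identical bidders. Like Ahunbay, Zheng and Lin, we look beyond quadratic potentials. Ours adds up the regrets that the bidders would feel if each expected the total bid to scale as the \emph{square root} of her own. The same potential covers Cournot competition with concave industry revenue, and a regularised version of it covers noisy gradients.
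\end{abstract}

\section{Introduction}

In the Kelly mechanism \cite{Kelly97}, $n\ge2$ bidders compete for one unit of a divisible resource. Bidder $i$ pays her bid $b_i$, receives the share $x_i=b_i/\sum_j b_j$, and values it according to an increasing concave function $V_i$. The static game is well understood. It has a unique Nash equilibrium \cite{HG02,MB03}, which attains at least $3/4$ of the optimal welfare \cite{JT04}. The corresponding dynamic question has remained open:

\begin{center}
\emph{If bidders with arbitrary concave valuations each follow the gradient of their own payoff,\\ do their bids converge to this equilibrium?}
\end{center}

The mechanism was proposed for sharing bandwidth, and its main attraction is that it needs so little information. A bidder can compute her payoff gradient from her own valuation, her bid and the total bid. She cannot compute the equilibrium, which depends on everyone's valuations. The $3/4$ guarantee is therefore only as useful as the bidders' ability to find the equilibrium. For general no-regret play, the best welfare guarantee we know of is $1/2$ \cite{CV16}.

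For \emph{price-taking} bidders, who ignore their own effect on the price, global stability goes back to Kelly, Maulloo and Tan \cite{KMT98}. For strategic bidders the answers are partial. Maheswaran and Ba\c{s}ar \cite{MB03} give an update rule which converges locally. For \emph{linear} valuations, Even-Dar, Mansour and Nadav \cite{EMN09} show that no-regret play converges in time-average, and the game is a standard example of a monotone game \cite{BLM18}. The closest result to ours is by Ben Mazziane, Mboulou Moutoubi, Altman and De Pellegrini \cite{BMAD26}. They give a sufficient condition for Rosen's diagonal strict concavity \cite{Rosen65}, which logarithmic valuations satisfy. They prove convergence of gradient ascent when the valuations meet this condition and differ only by multiplicative factors.

These global results for strategic bidders all rest on monotonicity or a closely related property. That route cannot reach the general case, as Appendix~\ref{app:example} shows with two identical bidders.

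\subsection{Technical Barriers \& Contributions}

We answer the question affirmatively, assuming only that the valuations are smooth.

\begin{theorem*}[Informal version of Theorems~\ref{thm:kelly-box} and~\ref{thm:kelly}]
Suppose that each $V_i$ is concave with a positive, Lipschitz continuous derivative, and that every bidder runs online gradient ascent (OGA) with small enough step sizes. Then:
\begin{enumerate}[label=(\alph*)]
\item the last iterate converges to the unique Nash equilibrium from any start with a positive total bid, at a linear rate if the step sizes are constant;
\item the step sizes may differ between bidders, and if there is a reserve or a minimum bid they may even decay at different polynomial rates;
\item in the original mechanism, the welfare converges to at least $3/4$ of the optimum.
\end{enumerate}
\end{theorem*}

We take the idea of trying non-quadratic potentials from the work of Ahunbay, Zheng and Lin \cite{AZL26} on first-price auctions. They analyse OGA through \emph{potential proofs}, in which the rate of change of a potential function bounds the behaviour that one wants to rule out. When quadratic potentials fail, they construct higher-order ones which encode non-linear strategy modifications. They also work in stages, eliminating part of the strategy space before applying the next potential. Our argument has a similar outline. Their cubic potentials are specific to the probability simplex, however, so we need a different construction.

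\paragraph{Square-Root Potentials}
Monotonicity arguments use a weighted squared distance to equilibrium as the potential. In the Kelly mechanism such a distance can increase for every choice of weights. The potentials known for games of strategic substitutes or complements do not apply either, because a bidder's best response can first rise and then fall with her rivals' total bid.

The structure that remains is that a bidder's marginal payoff, suitably scaled, decreases in both her share and the total bid. We call such games \emph{share-monotone}. For each bidder we consider a non-linear deviation which multiplies her share and the total bid by the same factor $\lambda$, and hence her own bid by $\lambda^2$. Her \emph{square-root gap} measures what she gains from the best such deviation. We show that the sum of the gaps, weighted by the step sizes, contracts in every round (Theorem~\ref{thm:contraction}). The potential is defined without reference to the equilibrium.

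\paragraph{Boundaries, Noise \& Elimination}
The potentials in \cite{AZL26} are \emph{tangential}: their gradients point into the feasible set, which makes projections harmless. Ours is not. With exact gradients we analyse the projected steps directly. With noisy gradients we restore tangency by passing to a Moreau envelope (Theorem~\ref{thm:noise}). Finally, the original mechanism is singular when all bids vanish, and its bids are unbounded. We eliminate both regions in a first stage and apply the square-root potential to the game that remains (Lemma~\ref{lem:eliminate}).

\subsection{Further Related Work}

\paragraph{Potential proofs for gradient ascent}
The guarantees of OGA \cite{Zinkevich03} against non-linear strategy modifications are developed in \cite{Ahunbay24,CDLWZ25}. The latter paper treats proximal maps, which reappear in Section~\ref{sec:noise}. Using a Moreau envelope to analyse noisy projected steps is due to Davis and Drusvyatskiy \cite{DD19}.

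\paragraph{Aggregative games}
We use the share functions of Cornes and Hartley \cite{CH05} to relate our potential to the distance from equilibrium. Classical stability results for Cournot competition assume strategic substitutes \cite{Hahn62,AL85}, and best-response potentials exist for aggregative games of substitutes or of complements \cite{Kukushkin04,DHZ06}. Share-monotone games allow both at once. Elkind, Ghosh and Goldberg \cite{EGG24} use the sum of the players' ordinary regrets as a potential for continuous-time best-response dynamics in Tullock contests with convex costs.

\paragraph{Gap functions \& passivity}
Our potential is related to the regularised gap function of Fukushima \cite{Fukushima92}. Summing a per-player inequality whose cross terms cancel is the pattern of passivity arguments, such as those of Fox and Shamma \cite{FS13}. The shape of the potential was suggested by a multiplier calculation in the style of Zames and Falb \cite{ZF68}, but the proofs use no control theory.

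\subsection{Overview of the Paper}
Section~\ref{sec:prelim} introduces share-monotone games. Section~\ref{sec:potential} constructs the potential, and Section~\ref{sec:convergence} proves that it contracts. Section~\ref{sec:kelly} applies this to the Kelly mechanism and to Cournot competition. The appendices contain the counterexample to monotonicity and two routine proofs.

\section{Preliminaries}\label{sec:prelim}

We write $\|\cdot\|$ for the Euclidean norm and $\Pi_Y$ for the projection onto a closed convex set $Y$. The constant $C$ may change from line to line. Unless stated otherwise, $C$ and the constants hidden in $O(\cdot)$ depend only on the game and on the window defined below, and never on time or on the step sizes.

\subsection{Aggregative games and the Kelly mechanism}

There are $n\ge2$ players. Player $i$ chooses a bid $b_i\in X_i=[\lb_i,\ub_i]$, where $0\le\lb_i<\ub_i<\infty$, and we set $X=\prod_iX_i$. Given a \textbf{reserve} $\delta\ge0$, the \textbf{total bid} and the \textbf{shares} are
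\[
B=B(b)=\delta+\sum_j b_j,\qquad x_i=b_i/B .
\]
Player $i$ has payoff $u_i(b)$ and marginal payoff $g_i(b)=\partial u_i(b)/\partial b_i$. In the \textbf{Kelly mechanism}, $u_i(b)=V_i(x_i)-b_i$, so that
\begin{equation}\label{eq:kelly-grad}
g_i(b)=\frac{w_i(x_i)-B}{B},\qquad\text{where } w_i(x)=V_i'(x)(1-x).
\end{equation}
The \textbf{original} mechanism has $\delta=0$ and unbounded bid sets $[0,\infty)$, and allocates nothing if all bids are zero. We reduce it to the bounded case in Section~\ref{sec:kelly}, and use the following known facts about it.

\begin{proposition}[\cite{HG02,JT04}]\label{prop:JT}
Let each $V_i$ be concave, strictly increasing and continuously differentiable on $[0,1]$. Then the original mechanism has a unique Nash equilibrium $b^*$, and $B(b^*)>0$. If moreover $V_i(0)\ge0$ for all $i$, then the equilibrium shares satisfy $\sum_iV_i(x_i^*)\ge\frac34\mathrm{OPT}$, where $\mathrm{OPT}=\max\{\sum_iV_i(x_i): x\ge0,\ \sum_ix_i\le1\}$.
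\end{proposition}

\subsection{Gradient ascent and share-monotonicity}

Under \textbf{online gradient ascent} with step sizes $\eta_{it}>0$, the players simultaneously update
\begin{equation}\label{eq:oga}
b_i^{t+1}=\Pi_{X_i}\big[b_i^t+\eta_{it}\,g_i(b^t)\big].
\end{equation}
We write $\eta_t^-=\min_i\eta_{it}$ and $\eta_t^+=\max_i\eta_{it}$.

A \textbf{window} is an interval $[B_0,B_1]$ with $0<B_0<B_1$, and $X^\circ$ denotes the set of $b\in X$ with $B(b)\in[B_0,B_1]$. The window is \textbf{full} if $B_0=\delta+\sum_i\lb_i$ and $B_1=\delta+\sum_i\ub_i$, in which case $X^\circ=X$.

\begin{definition}\label{def:sm}
A game is \textbf{share-monotone} on a window if there are a positive Lipschitz function $\nu$ on $[B_0,B_1]$, constants $0<m\le M$, and functions $h_i:\R^2\to\R$ such that
\begin{enumerate}[label=(\alph*)]
\item $g_i(b)=h_i(x_i,B)/\nu(B)$ for every $i$ and every $b\in X^\circ$, and
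\item every difference quotient of $h_i$, in either argument, lies in $[-M,-m]$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:extend}
It suffices to define $h_i$ on a closed rectangle which contains all relevant pairs $(x_i,B)$. If $(\hat x,\hat B)$ is the projection of $(x,B)$ onto the rectangle, then $h_i(\hat x,\hat B)-m(x-\hat x)-m(B-\hat B)$ is an extension to $\R^2$ which satisfies (b).
\end{remark}

A profile $b\in X^\circ$ is \textbf{stationary} if, for every $i$, we have $g_i(b)\le0$ when $b_i<\ub_i$ and $g_i(b)\ge0$ when $b_i>\lb_i$. Raising $b_i$ raises $B$ and does not lower $x_i$, so it strictly lowers $h_i$. Hence, on a full window, the stationary profiles are exactly the Nash equilibria.

\section{Square-Root Potentials}\label{sec:potential}

We first motivate the construction in continuous time, ignoring projections. Let $\dot b_i=\eta_ig_i$, and consider the growth rates $\beta_i=\dot b_i/b_i$ and $U=\dot B/B=\sum_ix_i\beta_i$. The share $x_i$ then grows at rate $\beta_i-U$. Suppose we had functions $S_i(x,B)\ge0$ with
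\begin{equation}\label{eq:wish}
x\,\partial_xS_i=-(1-\theta_i)h_i,\qquad B\,\partial_BS_i=-\theta_ih_i,
\end{equation}
for some $\theta_i\in(0,1)$ which may depend on $(x,B)$. Since $\eta_ih_i=\nu Bx_i\beta_i$, we would obtain
\[
\frac{d}{dt}\sum_i\eta_iS_i=-\nu B\sum_ix_i\,\beta_i\big[(1-\theta_i)\beta_i+(2\theta_i-1)U\big].
\]
Now observe the identity
\begin{equation}\label{eq:identity}
\beta\big[(1-\theta)\beta+(2\theta-1)U\big]=(1-\theta)(\beta-U)^2+\theta U^2+U(\beta-U).
\end{equation}
The last terms add up to $\sum_ix_iU(\beta_i-U)=(1-\sum_ix_i)U^2\ge0$. So the potential would decrease whenever some bid moves.

Adding the two equations in \eqref{eq:wish} shows how to find $S_i$. It must fall at rate $h_i$ along the curves on which $x$ and $B$ are scaled by a common factor, that is, on which $B$ is proportional to $\sqrt{b_i}$. We therefore integrate $h_i$ along these curves. To allow zero bids, we first shift every bid by a small offset $a$.

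Fix a game which is share-monotone on a window, and set
\begin{equation}\label{eq:offset}
\theta_0=\min\Big\{\frac16,\ \frac{mB_0}{mB_0+2M}\Big\},\qquad a=\frac{\theta_0B_0}{2n}.
\end{equation}
We describe player $i$ by the coordinates
\[
p=\ln(b_i+a),\qquad q=\ln\frac{B^2}{b_i+a}.
\]
For $b\in X^\circ$ we have $a\le b_i+a\le2B$. Hence $(p,q)$ lies in the rectangle $R_i=I_i\times[\ln(B_0/2),\ln(B_1^2/a)]$, where $I_i=[\ln(\lb_i+a),\ln(\ub_i+a)]$. Conversely, any $(p,q)\in R_i$ determines
\begin{equation}\label{eq:coords}
B=e^{(p+q)/2},\qquad \omega=e^{(p-q)/2},\qquad x=\omega-a/B\ge0,
\end{equation}
and we put $H_i(p,q)=h_i(x,B)$. Here $\omega=(b_i+a)/B$ is the shifted share.

\begin{definition}
The \textbf{square-root gap} of player $i$ is
\[
S_i(p,q)=\frac12\max_{r\in I_i}\int_p^rH_i(\rho,q)\,d\rho\ \ge\ 0 .
\]
For $b\in X^\circ$, we write $S_i(b)$ for its value at the coordinates of player $i$.
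\end{definition}

Holding $q$ fixed means that $B$ varies as $\sqrt{b_i+a}$. The next lemma gives a finite-difference version of \eqref{eq:wish}, which remains valid in the presence of bid constraints.

\begin{lemma}\label{lem:gap}
There are constants $\mu,\Lambda>0$ and $\theta_1\in(0,1/6]$ such that the following hold on each $R_i$.
\begin{enumerate}[label=(\alph*)]
\item $H_i$ is $\Lambda$-Lipschitz in each argument, and its difference quotients in $p$ are at most $-\mu$.
\item The maximiser in the definition of $S_i$ is unique and depends only on $q$. Denoting it by $r_i(q)$,
\[
\tfrac{\mu}{4}\,(r_i(q)-p)^2\ \le\ S_i(p,q)\ \le\ \tfrac1{4\mu}H_i(p,q)^2 .
\]
\item For any two points $(p,q)$ and $(p+\Delta p,q+\Delta q)$ of $R_i$, there is $\theta\in[\theta_0,1-\theta_1]$ with
\[
S_i(p+\Delta p,q+\Delta q)-S_i(p,q)\le-\tfrac12H_i(p,q)\big[\Delta p+(2\theta-1)\Delta q\big]+\Lambda\big((\Delta p)^2+(\Delta q)^2\big).
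\]
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $i$, and first assume that $h$ is continuously differentiable. Let
\[
A=-\omega\,\partial_xh,\qquad E=-\frac aB\,\partial_xh-B\,\partial_Bh .
\]
Both are positive. Differentiating \eqref{eq:coords} gives $\partial_pH=-(A+E)/2$ and $\partial_qH=(A-E)/2$. On the compact rectangle, $A+E$ lies between two positive constants, which proves (a). Moreover,
\begin{equation}\label{eq:ratio}
\partial_qH=(2\vartheta-1)\,\partial_pH,\qquad\text{where }\vartheta=\frac E{A+E}.
\end{equation}
Using $B/\omega=e^q$ and $a/B\le\omega$, we find
\[
\frac{mB_0}{2M}\ \le\ \frac mMe^q\ \le\ \frac EA\ \le\ \frac Mm(1+e^q)\ \le\ \frac Mm\Big(1+\frac{B_1^2}a\Big).
\]
Hence $\vartheta\in[\theta_0,1-\theta_1]$ for a constant $\theta_1\in(0,1/6]$.

By (a), the integral is a $\mu$-strongly concave function of $r$, and changing $p$ only adds a constant to it. Part (b) follows.

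For (c), Danskin's theorem shows that $S$ is continuously differentiable, with
\[
\partial_pS=-\tfrac12H(p,q),\qquad \partial_qS=\tfrac12\int_p^{r(q)}\partial_qH(\rho,q)\,d\rho .
\]
Since $\partial_pH$ has constant sign, \eqref{eq:ratio} gives $\partial_qS=\frac12(2\bar\vartheta-1)\big(H(r(q),q)-H(p,q)\big)$ for some $\bar\vartheta\in[\theta_0,1-\theta_1]$.

We claim that $H(r(q),q)=\varphi H(p,q)$ for some $\varphi\in[0,1]$. If $r(q)>p$, then optimality gives $H(r(q),q)\ge0$, and (a) gives $H(p,q)>H(r(q),q)$. The case $r(q)<p$ is symmetric, and for $r(q)=p$ we take $\varphi=1$. Therefore
\[
\partial_qS=-\tfrac12(2\theta-1)H(p,q),\qquad\text{where }\theta=(1-\varphi)\bar\vartheta+\varphi/2\in[\theta_0,1-\theta_1].
\]
Apply the mean value theorem on the segment between the two points. Replacing the value of $H$ at the intermediate point by $H(p,q)$ costs at most $\frac\Lambda2(|\Delta p|+|\Delta q|)^2$, which proves (c).

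For a general $h$, convolve it with a smooth probability kernel of vanishing width. This preserves Definition~\ref{def:sm}(b), and hence all the constants. It also approximates $H$ and $S$ uniformly. So (a) and (c) pass to the limit, the latter along a subsequence on which $\theta$ converges, and (b) follows from (a) as before.
\end{proof}

The gaps also control the distance to equilibrium. The proof uses share functions and is given in Appendix~\ref{app:error}.

\begin{lemma}\label{lem:error}
The set $X^\circ$ contains at most one stationary profile, and exactly one if the window is full. If $b^*$ is such a profile, then $\|b-b^*\|^2\le C\sum_iS_i(b)$ for all $b\in X^\circ$.
\end{lemma}

\section{Last-Iterate Convergence via Potential Proofs}\label{sec:convergence}

\subsection{Exact gradients}

Consider a single step $b_i^+=\Pi_{X_i}[b_i+\eta_ig_i(b)]$ with $b,b^+\in X^\circ$. Write $B=B(b)$, $\nu=\nu(B)$ and $\Delta=b^+-b$, and let $H_i=h_i(x_i,B)$. Define
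\[
\omega_i=\frac{b_i+a}B,\qquad \beta_i=\frac{\Delta_i}{b_i+a},\qquad U=\frac{B(b^+)-B}B=\sum_i\omega_i\beta_i .
\]
Call player $i$ \textbf{clipped} if $b_i+\eta_ig_i(b)\notin X_i$. A clipped player moves more slowly than her weight in the potential assumes, so she needs a separate estimate. The following lemma, proved in Appendix~\ref{app:clip}, says that she loses essentially all of her gap, and that this loss is large enough.

\begin{lemma}\label{lem:clip}
If player $i$ is clipped and $\eta_i$ is below a positive constant depending only on the game and the window, then $S_i(b^+)=O(\|\Delta\|^2)$ and $\eta_iS_i(b)\ge\frac25\nu B\,\omega_i\beta_i^2$.
\end{lemma}

\begin{theorem}\label{thm:contraction}
Let the game be share-monotone on a window. There are $\bar\eta,\gamma\in(0,1)$ such that, whenever $\eta_1,\dots,\eta_n\in(0,\bar\eta]$ and $b,b^+\in X^\circ$,
\[
\sum_i\eta_iS_i(b^+)\ \le\ \big(1-\gamma\min_j\eta_j\big)\sum_i\eta_iS_i(b).
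\]
\end{theorem}

\begin{proof}
Let $Q_i=\theta_1(\beta_i-U)^2+\theta_0U^2+U(\beta_i-U)$. We bound each player's contribution in terms of $Q_i$, and then sum.

\emph{Unclipped players.} Here $\eta_iH_i=\nu\Delta_i=\nu B\omega_i\beta_i$. Shifted bids are at least $a$ and totals are at least $B_0$, so the coordinates of player $i$ change by
\[
\Delta p=\beta_i+O(\|\Delta\|^2),\qquad \Delta q=2U-\beta_i+O(\|\Delta\|^2).
\]
As $H_i$ is bounded, Lemma~\ref{lem:gap}(c) gives, for some $\theta\in[\theta_0,1-\theta_1]$,
\[
S_i(b^+)-S_i(b)\le-H_i\big[(1-\theta)\beta_i+(2\theta-1)U\big]+O(\|\Delta\|^2).
\]
Multiplying by $\eta_i$ and using \eqref{eq:identity}, we obtain
\begin{equation}\label{eq:free}
\eta_i\big(S_i(b^+)-S_i(b)\big)\le-\nu B\,\omega_iQ_i+O(\eta_i\|\Delta\|^2).
\end{equation}

\emph{Clipped players.} By Lemma~\ref{lem:clip}, $\frac56\eta_iS_i(b)\ge\frac13\nu B\omega_i\beta_i^2$. Moreover,
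\[
\tfrac13\beta_i^2=\tfrac13\big[(\beta_i-U)^2-(\beta_i-U)U+U^2\big]+U(\beta_i-U)\ \ge\ Q_i ,
\]
because the bracket is at least $\frac12[(\beta_i-U)^2+U^2]$ and $\theta_0,\theta_1\le\frac16$. Since $S_i(b^+)=O(\|\Delta\|^2)$,
\begin{equation}\label{eq:clipped}
\eta_i\big(S_i(b^+)-S_i(b)\big)\le-\tfrac16\eta_iS_i(b)-\nu B\,\omega_iQ_i+O(\eta_i\|\Delta\|^2).
\end{equation}

\emph{Summation.} By \eqref{eq:offset}, $\Omega=\sum_i\omega_i$ satisfies $\Omega\le1+na/B_0=1+\theta_0/2$. Using $\sum_i\omega_i\beta_i=U$,
\[
\sum_i\omega_iQ_i=\theta_1\sum_i\omega_i(\beta_i-U)^2+\big(1-(1-\theta_0)\Omega\big)U^2\ \ge\ \theta_1\sum_i\omega_i(\beta_i-U)^2+\frac{\theta_0}2U^2 .
\]
We have $\omega_i\ge a/B_1$, $\beta_i^2\le2(\beta_i-U)^2+2U^2$ and $|\Delta_i|\le(\ub_i+a)|\beta_i|$. Hence $\nu B\sum_i\omega_iQ_i\ge2\kappa\|\Delta\|^2$ for a constant $\kappa>0$. Choose $\bar\eta$ so small that Lemma~\ref{lem:clip} applies and the error terms in \eqref{eq:free} and \eqref{eq:clipped} add up to at most $\kappa\|\Delta\|^2$. Then
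\[
\sum_i\eta_i\big(S_i(b^+)-S_i(b)\big)\le-\kappa\|\Delta\|^2-\frac16\sum_{i\text{ clipped}}\eta_iS_i(b).
\]
For an unclipped player, Lemma~\ref{lem:gap}(b) gives $\Delta_i^2=\eta_i^2H_i^2/\nu^2\ge4\mu\,\eta_i^2S_i(b)/\nu^2$. The theorem follows with $\gamma=\min\{1/6,\ 4\mu\kappa/\max\nu^2\}$.
\end{proof}

Neither $\bar\eta$ nor $\gamma$ depends on the ratios between the step sizes. This is what allows the players to use unrelated schedules.

\begin{theorem}\label{thm:last}
Let the game be share-monotone on a window which contains a stationary profile $b^*$. Suppose that the iterates \eqref{eq:oga} remain in $X^\circ$, and that all step sizes are at most $\bar\eta$. Then
\begin{equation}\label{eq:rate}
\|b^T-b^*\|^2\ \le\ C\,\Gamma_T\exp\Big(-\gamma\sum_{t<T}\eta_t^-\Big),
\end{equation}
in each of the following cases:
\begin{enumerate}
\item each sequence $(\eta_{it})_t$ is non-increasing, and $\Gamma_T=\eta_1^+/\eta_T^-$;
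\item $\eta_{it}=k_i\eta_t$ for constants $k_i>0$ and any positive sequence $(\eta_t)$, and $\Gamma_T=\max_ik_i/\min_ik_i$.
\end{enumerate}
\end{theorem}

\begin{proof}
In the first case, let $\Psi_t=\sum_i\eta_{it}S_i(b^t)$. The gaps are non-negative and the step sizes do not increase, so Theorem~\ref{thm:contraction} gives $\Psi_{t+1}\le(1-\gamma\eta_t^-)\Psi_t$. The gaps are bounded, so $\Psi_1\le C\eta_1^+$. Finally, Lemma~\ref{lem:error} gives $\eta_T^-\|b^T-b^*\|^2\le C\Psi_T$. In the second case, use $\Psi_t=\sum_ik_iS_i(b^t)$ in the same way.
\end{proof}

\subsection{Noisy gradients and tangential potentials}\label{sec:noise}

Now let player $i$ use $g_i(b^t)+e_i^t$ in place of $g_i(b^t)$. We assume that, conditionally on the past, $e^t$ has mean zero and second moment bounded by a fixed constant. Noise can move a player off the boundary against her gradient, so Lemma~\ref{lem:clip} no longer applies. We therefore replace $\Psi=\sum_ik_iS_i$ by its Moreau envelope over $X$,
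\[
\Psi_\epsilon(b)=\min_{b'\in X}\Big\{\Psi(b')+\frac{\|b-b'\|^2}{2\epsilon}\Big\}.
\]
If $\hat b$ is a minimiser, then $-\nabla\Psi_\epsilon(b)=(\hat b-b)/\epsilon$ wherever the gradient exists. This vector points into $X$. In the language of \cite{AZL26}, $-\Psi_\epsilon$ is tangential and generates the strategy modification $b\mapsto\hat b$.

\begin{theorem}\label{thm:noise}
Let the game be share-monotone on a full window, with Nash equilibrium $b^*$, and let $\eta_{it}=k_i\eta_t\le\bar\eta$. If $\eta_t\to0$ and $\sum_t\eta_t=\infty$, then $\E\|b^t-b^*\|^2\to0$. If $\eta_t=\eta$ is constant, then
\[
\E\|b^T-b^*\|^2\le C\big(e^{-\gamma'\eta T}+\sqrt\eta\big),\qquad\text{where }\gamma'=\gamma\min_ik_i .
\]
Here $C$ may also depend on $(k_i)_i$ and on the noise bound.
\end{theorem}

\begin{proof}
Each gap is a maximum of uniformly Lipschitz functions, so $\Psi$ is $G$-Lipschitz on $X$ for some $G$. Consequently $\|b-\hat b\|\le2G\epsilon$ and $\Psi-G^2\epsilon/2\le\Psi_\epsilon\le\Psi$.

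Condition on the past up to $b^t=b$, and let $\hat b^+$ be the result of one \emph{noiseless} step from $\hat b$. Theorem~\ref{thm:contraction} gives $\Psi(\hat b^+)\le(1-\gamma'\eta_t)\Psi(\hat b)$. The projection is non-expansive, $g$ is Lipschitz and the noise has mean zero, so
\[
\E\|b^{t+1}-\hat b^+\|^2\le(1+C\eta_t)\|b-\hat b\|^2+C\eta_t^2 .
\]
Taking $b'=\hat b^+$ in the definition of $\Psi_\epsilon(b^{t+1})$ yields
\begin{align*}
\E\,\Psi_\epsilon(b^{t+1})&\le(1-\gamma'\eta_t)\Psi(\hat b)+(1+C\eta_t)\frac{\|b-\hat b\|^2}{2\epsilon}+\frac{C\eta_t^2}\epsilon\\
&\le(1-\gamma'\eta_t)\Psi_\epsilon(b)+C\eta_t\Big(\epsilon+\frac{\eta_t}\epsilon\Big).
\end{align*}
If $\eta_t\to0$ and $\sum_t\eta_t=\infty$, this recursion gives $\limsup_t\E\,\Psi(b^t)\le C\epsilon$ for every $\epsilon>0$. If $\eta_t=\eta$, unroll it with $\epsilon=\sqrt\eta$. In both cases Lemma~\ref{lem:error} completes the proof.
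\end{proof}

\section{Analysis of Gradient Dynamics in the Kelly Mechanism}\label{sec:kelly}

Suppose that $V_i$ is concave with a positive Lipschitz derivative on an interval $[s_i,1]\subseteq[0,1]$. Then $w_i$ is Lipschitz there, and for $x<x'$,
\[
w_i(x)-w_i(x')=\big(V_i'(x)-V_i'(x')\big)(1-x')+V_i'(x)(x'-x)\ \ge\ V_i'(1)\,(x'-x).
\]
Take $h_i(x,B)=w_i(x)-B$ and $\nu(B)=B$. By \eqref{eq:kelly-grad} and Remark~\ref{rem:extend}, the Kelly mechanism is share-monotone on any window in which each share $x_i$ is at least $s_i$. This immediately settles the version with budgets and with a reserve or minimum bids.

\begin{theorem}\label{thm:kelly-box}
Consider the Kelly mechanism with bid sets $[\lb_i,\ub_i]$ and $\delta+\sum_i\lb_i>0$. Let each $V_i$ be concave with a positive Lipschitz derivative on $[s_i,1]$, where $s_i=\lb_i/(\delta+\sum_j\ub_j)$. Then there is a unique Nash equilibrium $b^*$. The conclusions of Theorems~\ref{thm:last} and~\ref{thm:noise} hold from every initial profile, for step sizes as in those theorems. In particular, with exact gradients:
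\begin{enumerate}
\item for any constant step sizes in $(0,\bar\eta]$, the bids converge to $b^*$ at a linear rate;
\item if $\eta_{it}=k_it^{-\alpha_i}$ with arbitrary $k_i>0$ and $\alpha_i\in(0,1)$, then $\|b^T-b^*\|\le\exp(-\Omega(T^{1-\max_i\alpha_i}))$.
\end{enumerate}
\end{theorem}

\begin{proof}
The game is share-monotone on the full window. So Lemma~\ref{lem:error} gives the unique equilibrium, and the iterates never leave $X^\circ=X$. For the second item, apply \eqref{eq:rate} from the first round in which all step sizes are at most $\bar\eta$, and note that $\Gamma_T$ grows only polynomially.
\end{proof}

With positive minimum bids, the theorem covers all $\alpha$-fair valuations $V_i'(x)\propto x^{-\alpha}$, and each bidder may have her own exponent.

We now turn to the original mechanism. Let each $V_i$ be concave with a positive Lipschitz derivative on $[0,1]$, and put $v=\min_iV_i'(1)$ and $W=\max_iV_i'(0)$. Then $v(1-x)\le w_i(x)\le W$ and $g_i\ge-1$. We first eliminate small totals and large bids.

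\begin{lemma}\label{lem:eliminate}
Let $b^1\ne0$ and $K\ge1$, and set
\[
B_0=\frac12\min\Big\{B(b^1),\ \frac v{2K+2}\Big\},\qquad \ub=1+\max\{W,\ \max_ib_i^1\}.
\]
If $\eta_t^+\le K\eta_t^-$ and $\eta_t^+\le\min\{B_0/n,\,B_0/W\}$ for all $t$, then $B(b^t)\ge B_0$ and $b_i^t\le\ub$ for all $i$ and $t$.
\end{lemma}

\begin{proof}
We use induction on $t$, writing $B=B(b^t)$. A bid rises only if $B<W$. In that case it is below $W$ and rises by at most $\eta_t^+W/B_0\le1$. This gives the upper bound.

If $B\ge2B_0$, then the total falls by at most $n\eta_t^+\le B_0$. If $B_0\le B<2B_0$, then every bidder whose share is at most $1/2$ has $g_i\ge v/(2B)-1\ge K$, and so raises her bid by at least $K\eta_t^-$. There is at least one such bidder. There is at most one other bidder, and she lowers her bid by at most $\eta_t^+\le K\eta_t^-$. So the total does not fall.
\end{proof}

\begin{theorem}\label{thm:kelly}
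Consider the original Kelly mechanism, where each $V_i$ is concave with a positive Lipschitz derivative on $[0,1]$, and let $b^*$ be its Nash equilibrium. For every $b^1\neq0$ and $K\ge1$, there are $\bar\eta,\gamma,C>0$ such that \eqref{eq:rate} holds in both cases of Theorem~\ref{thm:last}, provided that $\eta_t^+\le\min\{\bar\eta,K\eta_t^-\}$ for all $t$.

Suppose moreover that $V_i(0)\ge0$ for all $i$, and that the right-hand side of \eqref{eq:rate} tends to zero. Then the welfare converges to a limit of at least $\frac34\mathrm{OPT}$.
\end{theorem}

\begin{proof}
Take $B_0$ and $\ub$ from Lemma~\ref{lem:eliminate}, and let $\bar\eta\le\min\{B_0/n,B_0/W\}$. By that lemma, the iterates coincide with those of the game with bid sets $[0,\ub]$, and they stay in the window $[B_0,n\ub]$. That game is share-monotone on this window.

At $b^*$, the first-order conditions give $w_i(x_i^*)\le B(b^*)$ for all $i$, with equality if $b_i^*>0$. Some bidder has share at most $1/2$, and some bid is positive, so $v/2\le B(b^*)\le W$. Thus $b^*$ is a stationary profile in the window. After decreasing $\bar\eta$ if necessary, Theorem~\ref{thm:last} applies. The welfare is continuous on the window, so the last claim follows from Proposition~\ref{prop:JT}.
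\end{proof}

The same potential applies to quantity competition, with no assumption that outputs are strategic substitutes.

\begin{corollary}
Consider a Cournot oligopoly with outputs $b_i\in[\lb_i,\ub_i]$, where $\delta+\sum_i\lb_i>0$, and payoffs $u_i(b)=b_iP(B)-c_i(b_i)$. Let each $c_i$ be convex with a Lipschitz derivative. Let $P$ be twice continuously differentiable on the full window, with $P'<0$ and $R''<0$, where $R(B)=BP(B)$. Then there is a unique Nash equilibrium, and Theorems~\ref{thm:last} and~\ref{thm:noise} apply from every initial profile.
\end{corollary}

\begin{proof}
Extend $c_i'$ by constants outside $X_i$. Take $\nu=1$ and, on $[0,1]\times[B_0,B_1]$,
\[
h_i(x,B)=(1-x)P(B)+xR'(B)-c_i'(xB).
\]
This function is Lipschitz, and $g_i(b)=h_i(x_i,B)$. The cost term is non-increasing in both arguments. The remaining terms have partial derivatives $BP'(B)$ and $(1-x)P'(B)+xR''(B)$, which are negative and bounded away from zero. So the game is share-monotone by Remark~\ref{rem:extend}.
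\end{proof}

\section{Conclusions \& Open Problems}

Gradient ascent finds the equilibrium of the Kelly mechanism for all smooth, increasing and concave valuations, even when the game is not monotone. The efficiency guarantee of Johari and Tsitsiklis therefore holds for gradient learners as well. The proof uses only that scaled marginal payoffs fall with a player's share and with the total bid, so it is likely to have other applications among aggregative games.

Our results have limits. The step sizes must lie below a threshold, and we have not optimised either this threshold or the rate. In the original mechanism, the threshold also depends on the initial bids and on a bound for the ratios between step sizes. We do not treat valuations with kinks, or step sizes whose ratios oscillate.

Two extensions seem natural. The first is to networks, where a bidder needs capacity on several links and there is no longer a single total bid. The second is to other learning rules, such as dual averaging and mirror ascent. There a player's speed depends on her own state, while our potential weights each player by a speed which does not.

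\appendix

\section{Non-Monotonicity of Weighted Distances to Equilibrium}\label{app:example}

Diagonal strict concavity \cite{Rosen65} and variational stability \cite{MZ19} each imply that, for some weights $r_i>0$,
\begin{equation}\label{eq:vs}
\sum_ir_i\,(b_i-b_i^*)\,g_i(b)\le0\qquad\text{for all feasible }b .
\end{equation}
The following example violates \eqref{eq:vs} for every choice of weights.

\begin{example}
Take two bidders with $V_i'(x)=\max\{x,1/10\}^{-3}$ and $\delta=0$. The bid sets may be either $[0,\infty)$ or $[1,36]$, so that Theorem~\ref{thm:kelly} or Theorem~\ref{thm:kelly-box} applies. Since $w_i(1/2)=4$, the equilibrium is $b^*=(2,2)$.

By symmetry, assume $r_1\ge r_2$. At $b=(4,36)$ we have $B=40$ and $w_1(1/10)=900$, so $g_1=21.5$, while $g_2\ge-1$. The left-hand side of \eqref{eq:vs} is therefore at least $43r_1-34r_2>0$. With bid sets $[1,36]$, the same calculation applies to the $\alpha$-fair valuation $V_i'(x)=x^{-3}$.
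\end{example}

\section{Omitted Proofs}

\subsection{Proof of Lemma~\ref{lem:error}}\label{app:error}

For $B>0$, let $\xi_i(B)$ be the unique zero of $h_i(\cdot,B)$. By Definition~\ref{def:sm}(b), its difference quotients lie in $[-M/m,-m/M]$. Define the share function and its aggregate by
\[
\sigma_i(B)=\operatorname{median}\big\{\lb_i/B,\ \xi_i(B),\ \ub_i/B\big\},\qquad \Phi(B)=\frac\delta B+\sum_i\sigma_i(B).
\]
Each $\sigma_i$ is non-negative, non-increasing, and Lipschitz on compact subsets of $(0,\infty)$. If $xB\in X_i$, then $x=\sigma_i(B)$ holds exactly when
\begin{equation}\label{eq:kkt}
h_i(x,B)\le0\ \text{ if }xB<\ub_i,\qquad\text{and}\qquad h_i(x,B)\ge0\ \text{ if }xB>\lb_i .
\end{equation}
So the stationary profiles are the profiles $b_i=B\sigma_i(B)$ with $B\in[B_0,B_1]$ and $\Phi(B)=1$. On a full window $\Phi(B_0)\ge1\ge\Phi(B_1)$, so such a profile exists.

Let $b^*$ be stationary, with total $B^*$. For almost every $B$, each derivative $\sigma_i'(B)$ is either at most $-m/M$ or equal to $-\sigma_i(B)/B$. Hence $-\Phi'\ge\min\{m/M,\ \Phi/B_1\}$ almost everywhere on the window. In particular, $-\Phi'\ge\kappa_0:=\min\{m/M,\,1/(2B_1)\}$ wherever $\Phi\ge1/2$. Since $\kappa_0|B-B^*|\le1/2$ on the window, it follows that
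\begin{equation}\label{eq:phi}
|\Phi(B)-1|\ge\kappa_0|B-B^*|\qquad\text{for all }B\in[B_0,B_1].
\end{equation}
This proves uniqueness.

Now fix $b\in X^\circ$, and let $(p,q)$ be the coordinates of player $i$. Let $(x',B')$ be the pair which \eqref{eq:coords} assigns to $(r_i(q),q)$. The optimality conditions for $r_i(q)$ are precisely \eqref{eq:kkt}, so $x'=\sigma_i(B')$. The map \eqref{eq:coords} is Lipschitz on $R_i$, and its $B$-values lie in a compact subset of $(0,\infty)$. By Lemma~\ref{lem:gap}(b),
\[
|x_i-\sigma_i(B)|\le|x_i-x'|+|\sigma_i(B')-\sigma_i(B)|\le C|r_i(q)-p|\le C\sqrt{S_i(b)} .
\]
Since $\delta/B+\sum_ix_i=1$, we get $|\Phi(B)-1|\le C\sum_j\sqrt{S_j(b)}$. By \eqref{eq:phi}, a bound of the same form holds for $|B-B^*|$. It then holds for $|x_i-x_i^*|\le|x_i-\sigma_i(B)|+|\sigma_i(B)-\sigma_i(B^*)|$, and hence for $|b_i-b_i^*|=|x_iB-x_i^*B^*|$. Squaring and summing over $i$ completes the proof. \qed

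\subsection{Proof of Lemma~\ref{lem:clip}}\label{app:clip}

Let $(p,q)$ and $(p^+,q^+)$ be the coordinates of player $i$ at $b$ and $b^+$. Write $H=H_i(p,q)$ and $H^+=H_i(p^+,q^+)$. As the player is clipped, $H\ne0$ and $|\Delta_i|\le\eta_i|H|/\nu$. Moreover, $p^+$ is the upper endpoint of $I_i$ if $H>0$, and the lower endpoint if $H<0$.

If $HH^+\ge0$, then $p^+$ is the maximiser at $q^+$, by monotonicity of $H_i(\cdot,q^+)$. So $S_i(b^+)=0$. Otherwise $|H^+|\le|H^+-H|=O(\|\Delta\|)$, and Lemma~\ref{lem:gap}(b) gives $S_i(b^+)=O(\|\Delta\|^2)$. This proves the first claim.

For the second, note that $|\beta_i|\le\eta_i|H|/(a\min\nu)$ and that $H$ is bounded. For $\eta_i$ below a suitable constant, we thus have $|\beta_i|\le1/10$ and $\Lambda|\beta_i|\le|H|/10$. Then $\ell=|p^+-p|=|\ln(1+\beta_i)|$ satisfies $\frac9{10}|\beta_i|\le\ell\le2|\beta_i|$. Taking $r=p^+$ in the definition of the gap,
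\[
S_i(b)\ \ge\ \frac\ell2\Big(|H|-\frac{\Lambda\ell}2\Big)\ \ge\ \frac12\cdot\frac9{10}|\beta_i|\cdot\frac9{10}|H|\ \ge\ \frac25|\beta_i||H| .
\]
Multiplying by $\eta_i$ and using $\eta_i|H|\ge\nu|\Delta_i|=\nu B\omega_i|\beta_i|$ completes the proof. \qed

\end{document}
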